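\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bs}{\boldsymbol}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\avg}{\mathop{\mathbb E}}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Prime zeros of forms of differing degrees]
{Prime zeros of forms of differing degrees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a nonsingular system of $R$ integral forms in $n$ variables, with degrees between $2$ and $D$. For $n\ge D^24^{D+6}R^5$, Liu and Xie counted its zeros in primes asymptotically, and deduced that they are Zariski dense when the local conditions hold. We give a short proof of both results, valid already for $n\ge D^24^{D+3}R^2$. It rests on one pointwise bound for the exponential sum, which loses only a power of the logarithm. The distribution of primes enters only through Vaughan's identity and the Siegel--Walfisz theorem.
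\end{abstract}

\maketitle

\section{Introduction and statement of results}

Once a system of diophantine equations is known to have many integer solutions, one may ask for solutions with every coordinate prime. For linear equations this question runs from Vinogradov \cite{Vin37} to Green and Tao \cite{GreTao}, and for diagonal equations it is the Waring--Goldbach problem \cite{Hua}. Non-diagonal quadratic forms have been treated by Liu \cite{Liu11}, Zhao \cite{Zhao16} and Green \cite{Gre}.

Our subject is the general case. Let $\bs F=(F_1,\ldots,F_R)$ consist of forms in $\Z[x_1,\ldots,x_n]$ of degrees $d_1,\ldots,d_R\ge2$, equal or not, and put
\[
D=\max_i d_i,\qquad \cD=d_1+\cdots+d_R .
\]
Let $V\subseteq\C^n$ be the set of solutions of
\begin{equation}\label{eq:F}
\bs F(\bs x)=\bs 0,
\end{equation}
and let $V(\mathbb P)$ be the set of those with prime coordinates. We call $\bs F$ \emph{nonsingular} if $\nabla F_1,\ldots,\nabla F_R$ are linearly independent at each nonzero point of $V$. In the spirit of Bourgain, Gamburd and Sarnak \cite{BGS}, one expects $V(\mathbb P)$ to be Zariski dense in $V$ when $n$ is large and no local obstruction is present.

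Integer solutions of \eqref{eq:F} were counted by Birch \cite{Bir} for equal degrees, and by Browning and Heath-Brown \cite{BroHB} for differing degrees. The first analogues in primes, due respectively to Cook and Magyar \cite{CooMag} and to Yamagishi \cite{Yam18}, need a number of variables of tower type. Yamagishi \cite{Yam22} brought this down to an exponential for a single form. Liu and Zhao \cite{LiuZha} then handled nonsingular systems of one degree $d$ in $n\ge d^24^{d+2}R^5$ variables, and for one nonsingular form of degree $d\ge4$ Diao and Yamagishi \cite{DiaYam} have reached $n\ge24d^42^d$. For differing degrees, Liu and Xie \cite{LiuXie} proved the two theorems below under the hypothesis
\begin{equation}\label{eq:LX}
n\ge D^24^{D+6}R^5 .
\end{equation}
In \cite{LiuXie26} they replaced $4^{D+6}$ by $4^{D+2}$ through a sharper estimate for the Gauss sums in their argument.

Our aim is to give a much simpler proof. It also needs fewer variables.

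\begin{theorem}\label{Thm1}
Let $\bs F$ be nonsingular, with
\begin{equation}\label{eq:n}
n\ge 4^{D+3}\cD^2 .
\end{equation}
Assume that \eqref{eq:F} has

{\rm (i)} a nonsingular solution in $(\Z_p^\times)^n$ for every prime $p$, and

{\rm (ii)} a nonsingular solution in the real cube $(0,1)^n$.

\noindent Then the Zariski closure of $V(\mathbb P)$ is $V$.
\end{theorem}

Since $\cD\le DR$, condition \eqref{eq:n} holds whenever $n\ge D^24^{D+3}R^2$, and in particular under \eqref{eq:LX}. The dependence on $R$ is thus quadratic, as in Birch's theorem.

For the quantitative statement, fix a box $\mathfrak B=\prod_{j=1}^n(b_j',b_j'']$ with $0<b_j'<b_j''<1$. With $\Lambda$ the von Mangoldt function, put $\Lambda(\bs x)=\Lambda(x_1)\cdots\Lambda(x_n)$ and
\[
N_{\bs F}(P)=\sum_{\substack{\bs x\in P\mathfrak B\\ \bs F(\bs x)=\bs 0}}\Lambda(\bs x).
\]
Let $\mathcal N(q)$ count the solutions of \eqref{eq:F} in $((\Z/q\Z)^\times)^n$. The singular series is
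\[
\mathfrak S_{\bs F}=\prod_p\mathfrak S_p,\qquad
\mathfrak S_p=\lim_{k\to\infty}\frac{p^{Rk}\mathcal N(p^k)}{\varphi(p^k)^n},
\]
and, with $e(z)=e^{2\pi iz}$, the singular integral is
\[
\mathfrak I_{\bs F}=\int_{\R^R}\upsilon(\bs\theta)\,d\bs\theta,\qquad
\upsilon(\bs\theta)=\int_{\mathfrak B}e(\bs\theta\cdot\bs F(\bs x))\,d\bs x .
\]

\begin{theorem}\label{Thm2}
Let $\bs F$ be nonsingular and let \eqref{eq:n} hold. Then $\mathfrak S_{\bs F}$ and $\mathfrak I_{\bs F}$ converge absolutely, and for every fixed $A>0$,
\[
N_{\bs F}(P)=\mathfrak S_{\bs F}\mathfrak I_{\bs F}P^{n-\cD}+O\big(P^{n-\cD}(\log P)^{-A}\big).
\]
\end{theorem}

Theorem \ref{Thm1} is deduced from Theorem \ref{Thm2} at the end of the paper. From now on $\bs F$ is nonsingular and satisfies \eqref{eq:n}.

\section{Outline of the proof of Theorem \ref{Thm2}}

We use the circle method. By orthogonality,
\[
N_{\bs F}(P)=\int_{(\R/\Z)^R}S_{\bs F}(\bs\alpha)\,d\bs\alpha,\qquad
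S_{\bs F}(\bs\alpha)=\sum_{\bs x\in P\mathfrak B}\Lambda(\bs x)e(\bs\alpha\cdot\bs F(\bs x)).
\]
Write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the distance to the nearest integer point. For $Q\ge1$, the major arcs $\mathfrak M(Q)$ consist of those $\bs\alpha$ for which some positive integer $q\le Q$ satisfies
\[
\|q\alpha_i\|\le QP^{-d_i}\qquad(1\le i\le R).
\]
The remaining $\bs\alpha$ form the minor arcs $\mathfrak m(Q)$. Summing over $q$ gives
\begin{equation}\label{eq:meas}
\vol\mathfrak M(Q)\ll Q^{R+1}P^{-\cD}.
\end{equation}
Everything will follow from the estimate
\begin{equation}\label{eq:key}
S_{\bs F}(\bs\alpha)\ll P^n(\log P)^{3n}Q^{-2\cD-1}
\qquad(\bs\alpha\in\mathfrak m(Q),\ 1\le Q\le P^{1/2}).
\end{equation}

The closest earlier result is the bound $P^{n+\varepsilon}Q^{-\cD-1}$ in the proof of \cite[Lemma 7.5]{LiuXie}. That proof distinguishes two cases according to the number of variables of Type I, and applies the Weyl-type lemmas of \cite{BroHB} to a different auxiliary system in each. Because of the factor $P^\varepsilon$, the bound is useful only when $Q$ is a power of $P$. The major arcs then call for Gauss sums with characters, the explicit formula, zero-density estimates and a zero-free region \cite[\S\S8--9]{LiuXie}.

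We simplify this in three ways. First, the shift $v\mapsto v+st$ gives a Type I sum the same bilinear shape as a Type II sum. All $n$ variables then look alike, and there is just one sum to estimate. Second, we use short differences from the outset, together with a rank condition that survives the deletion of $n/4$ columns. The saving then comes directly from geometric series, with no geometry of numbers and no auxiliary systems. Third, since \eqref{eq:key} loses only logarithms, $Q$ can be a power of $\log P$. The Siegel--Walfisz theorem suffices on the major arcs, and \eqref{eq:key} itself yields the convergence of $\mathfrak S_{\bs F}$ and $\mathfrak I_{\bs F}$.

No result of \cite{BroHB}, \cite{LiuXie} or \cite{LiuZha} is used, but several ideas are borrowed. Applying Vaughan's identity in every coordinate is due to Yamagishi \cite{Yam22}, and differencing in two blocks of variables follows Schindler \cite{Sch}. The descent through the degrees, with a last summation along progressions modulo $q$, is from \cite{BroHB}. Steps with a constant product, and the doubling argument of \S4, are adapted from the proof of \cite[Lemma 7.5]{LiuXie}. The shift by a product is Vinogradov's device; see \cite[\S8.5]{IwaKow}. Lemma \ref{lem:dim} is a variant of \cite[Theorem 5.1]{Yam19}, which has counterparts for systems in \cite{LiuXie,LiuXie26}. The restriction to a diagonal, the use of a minor, and the method of Lemma \ref{lem:decay} go back to Birch \cite{Bir}.

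Three independent lemmas occupy \S\S3--5. They are combined in \S6 to prove \eqref{eq:key} and dispose of the minor arcs. The major arcs and both theorems are treated in \S7.

\subsection*{Notation}
Throughout, $P$ is large, and
\[
L=\log P,\qquad H=P^{1/2}.
\]
In \S\S3--6, $Z\ge2$ is a power of $2$ with $Z^{12\cD}\le H$. We let $r_d$ be the number of $i$ with $d_i=d$, and $\bs F^{(d)},\bs\alpha^{(d)}$ be the corresponding parts of $\bs F,\bs\alpha$. A product of vectors written without a dot is taken coordinatewise. The symbol $\avg$ denotes an average over integer points. The \emph{weight} of a finite linear combination is the sum of the absolute values of its coefficients. Implied constants depend at most on $\bs F$, $\mathfrak B$ and the fixed exponents $A,K$.

\section{Sums over primes}

We first express a sum over primes in terms of averages of a single shape.

\begin{definition}
A \emph{bilinear average} is a functional on functions $f:\Z\to\C$ of the form
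\[
\mathcal E(f)=\avg_{1\le s\le S}\ \avg_{1\le t\le T}a(s)b(t)e(\xi st)f(c+mst).
\]
Here $|a(s)|=|b(t)|=1$, $\xi$ is real, $T$ is a power of $2$, and $c,m,S,T$ are integers with
\begin{equation}\label{eq:ranges}
\begin{gathered}
|c|\le P,\qquad 0\le m\le Z,\qquad mST\le4P,\\
S\gg H,\qquad T\ge Z,\qquad ST\gg P/Z .
\end{gathered}
\end{equation}
\end{definition}

\begin{lemma}\label{lem:primes}
Let $I$ be one of the intervals $(b_j'P,b_j''P]$. The functional $f\mapsto\sum_{x\in I}\Lambda(x)f(x)$ is a linear combination, of weight $O(PL^3)$, of bilinear averages with $m\ge1$.
\end{lemma}

\begin{proof}
A complex number of modulus at most $1$ is the mean of two of modulus $1$, so we may allow $|a(s)|,|b(t)|\le1$. Next let $I'\subseteq I$ be an interval. For integers $-P\le x\le5P$, Fourier expansion modulo $\lceil7P\rceil$ writes $1_{I'}(x)$ as a combination of functions $e(\xi x)$ of weight $O(L)$. Hence the truncated average $f\mapsto\mathcal E(1_{I'}f)$ is a combination of bilinear averages of weight $O(L)$. It therefore suffices to obtain a combination of truncated averages of weight $O(PL^2)$.

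Put
\[
\kappa(m)=\sum_{\substack{uw=m\\ u,w\le Z}}\mu(u)\Lambda(w),\qquad
\lambda(t)=\sum_{\substack{w\mid t\\ w>Z}}\Lambda(w).
\]
Then $|\kappa(m)|\le\log m$ and $0\le\lambda(t)\le\log t$. Also $\kappa(m)=0$ for $m>Z^2$, and $\lambda(t)=0$ for $t\le Z$. Every $x\in I$ exceeds $Z^3$, so $\Lambda(x)=(\mu*\lambda)(x)$. Splitting this convolution according to whether the argument of $\mu$ exceeds $Z$ gives Vaughan's identity \cite[Chapter 13]{IwaKow} in the form
\[
\Lambda(x)=\sum_{\substack{mv=x\\ m\le Z}}\big(\mu(m)\log v-\kappa(m)\big)
+\sum_{\substack{st=x\\ s,t>Z}}\big(\mu(s)\lambda(t)-\kappa(s)\big).
\]

Divide the second sum into ranges $S/2<s\le S$, $T/2<t\le T$, where $S,T>Z$ are powers of $2$. Only the $O(L)$ pairs with $b_j'P<ST<4P$ occur. Interchanging $s$ and $t$ if necessary, we have $S\ge T$, and so $S\gg H$. Each range contributes two truncated averages with $c=\xi=0$ and $m=1$, whose coefficients are $O(PL)$. The total weight is $O(PL^2)$.

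In the first sum fix $m\le Z$. By partial summation its contribution is a combination, of weight $O(L)$, of sums $\sum_{v\in\Z}(1_{I'}f)(mv)$. Such a sum is unchanged by translating $v$. Hence, with $S=\lfloor P/Z^2\rfloor$ and $T=Z$,
\[
\sum_{v\in\Z}(1_{I'}f)(mv)=\sum_{|v|\le P/m}\ \avg_{1\le s\le S}\ \avg_{1\le t\le T}(1_{I'}f)(mv+mst);
\]
the other $v$ contribute nothing, because $0<mst\le P$. On the right are $O(P/m)$ truncated averages with $c=mv$. Summing over $m$ again gives weight $O(PL^2)$.
\end{proof}

\section{Rational approximation and differing degrees}

For a point of the minor arcs, we now select a degree and a scale at which it is badly approximable. Put
\[
B_d=Z^{3dr_d},\qquad W_d=\prod_{d<k\le D}B_k^4\qquad(1\le d\le D),
\]
so that $W_D=1$ and $W_1=Z^{12\cD}\le H$.

\begin{lemma}\label{lem:scale}
Let $\bs\alpha\in\mathfrak m(Z^{12\cD})$. There exist a degree $d$ with $r_d\ge1$, a positive integer $q\le W_d$, and a power $\ell$ of $2$ with $1\le\ell\le H/Z^2$, such that
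\begin{align}
\|q\alpha_i\|&\le W_dP^{-d_i}&&\text{whenever } d_i>d,\label{eq:higher}\\
\|vq\ell^{2d-1}\bs\alpha^{(d)}\|&>B_dW_d/H&&\text{for all integers } 1\le v\le B_d.\label{eq:bad}
\end{align}
\end{lemma}

\begin{proof}
Condition \eqref{eq:higher} has a solution $q\le W_d$ when $d=D$, and by hypothesis it has none when $d=1$. Take the least $d$ for which it has a solution $q$. Then $r_d\ge1$, since otherwise the conditions for $d$ and $d-1$ coincide. Write $B=B_d$, $W=W_d$, $\eta=BW/H$ and $\bs\gamma=q\bs\alpha^{(d)}$. As $B^4W=W_{d-1}\le H$, we have $B\eta\le B^{-2}\le2^{-6d}$.

Suppose that \eqref{eq:bad} fails for every permitted $\ell$. Then there are integers $1\le v_\ell\le B$ and integer vectors $\bs a_\ell$ with $|v_\ell\ell^{2d-1}\bs\gamma-\bs a_\ell|\le\eta$. Eliminating $\bs\gamma$ between $\ell$ and $2\ell$ gives
\[
|v_\ell\bs a_{2\ell}-2^{2d-1}v_{2\ell}\bs a_\ell|\le(1+2^{2d-1})B\eta<1 .
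\]
The left side therefore vanishes, and $\bs a_\ell/(v_\ell\ell^{2d-1})$ is independent of $\ell$. The largest $\ell$ exceeds $H/Z^3$, and using it we find that
\[
|v_1\bs\gamma-\bs a_1|=v_1\Big|\bs\gamma-\frac{\bs a_\ell}{v_\ell\ell^{2d-1}}\Big|
\le B\eta\Big(\frac{Z^3}{H}\Big)^{2d-1}\le B^4WP^{-d}.
\]
Moreover $v_1q\le BW$, and $\|v_1q\alpha_i\|\le BWP^{-d_i}$ for $d_i>d$. Thus $v_1q$ solves \eqref{eq:higher} with $d-1$ in place of $d$, contrary to the choice of $d$.
\end{proof}

\section{A dimension estimate}

Fix a degree $d$ with $r=r_d\ge1$, and a vector $\bs m\in\Z^n$ with at most one zero coordinate. For $\bs h=(\bs y_1,\ldots,\bs y_{d-1},\bs z_1,\ldots,\bs z_d)\in\C^{(2d-1)n}$ and $1\le j\le n$, define
\[
\bs\Psi_j(\bs h)=\frac{\partial}{\partial s_j}\prod_{k=1}^{d-1}(\bs y_k\cdot\nabla_{\bs s})
\prod_{k=1}^{d}(\bs z_k\cdot\nabla_{\bs t})\ \bs F^{(d)}(\bs m\bs s\bs t)\ \in\C^r .
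\]
Since $\bs F^{(d)}(\bs m\bs s\bs t)$ has bidegree $(d,d)$, this does not depend on $\bs s,\bs t$. Its entries are multilinear in the $2d-1$ vectors of $\bs h$, with integer coefficients of size $O(|\bs m|^d)$. Call $\bs h$ \emph{degenerate} if, for some set $E$ of at most $n/4$ indices, the vectors $\bs\Psi_j(\bs h)$ with $j\notin E$ fail to span $\C^r$.

\begin{lemma}\label{lem:dim}
Among the integer points $\bs h$ with $|\bs h|<Z$, the proportion of degenerate ones is $O(Z^{-n/4})$, uniformly in $\bs m$.
\end{lemma}

\begin{proof}
There are $O(1)$ sets $E$. Fix one, and add to it the index with $m_j=0$ if there is one, so that $\#E\le n/4+1$. Let $\mathcal X$ be the algebraic set on which the $\bs\Psi_j(\bs h)$ with $j\notin E$ fail to span. It is the union of the cones
\[
\mathcal X_{\bs\lambda}=\{\bs h:\ \bs\lambda\cdot\bs\Psi_j(\bs h)=0\text{ for } j\notin E\},
\]
where $\bs\lambda$ runs over a projective space of dimension $r-1$. The theorem on the dimension of fibres, applied to the pairs $(\bs\lambda,\bs h)$, gives $\dim\mathcal X\le R-1+\max_{\bs\lambda}\dim\mathcal X_{\bs\lambda}$.

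We shall use twice the fact that one homogeneous equation lowers the dimension of a cone by at most $1$. Fix $\bs\lambda\ne\bs 0$, and put $G=\bs\lambda\cdot\bs F^{(d)}$ and $G_j=\partial G/\partial x_j$. The diagonal $\bs h=(\bs w,\ldots,\bs w)$ is cut out by $(2d-2)n$ linear equations, and on it homogeneity gives
\[
\bs\lambda\cdot\bs\Psi_j(\bs h)=(d-1)!\,d!\,m_jw_jG_j(\bs m\bs w^2).
\]
Hence $\dim\mathcal X_{\bs\lambda}\le(2d-2)n+\max_I\dim\mathcal Y_I$, where $I$ runs over sets of indices and
\[
\mathcal Y_I=\{\bs w\in\C^n:\ w_j=0\text{ for } j\in I,\quad G_j(\bs m\bs w^2)=0\text{ for } j\notin I\cup E\}.
\]
Clearly $\dim\mathcal Y_I\le n-\#I$. Now impose on $\mathcal Y_I$ the equations $G_j(\bs m\bs w^2)=0$ for $j\in I\cup E$, the equations $\bs F(\bs m\bs w^2)=\bs 0$, and the equation $w_j=0$ if $m_j=0$. Then $\bs m\bs w^2$ is a point of $V$ at which $\nabla G$ vanishes. By nonsingularity it is $\bs 0$, and so $\bs w=\bs 0$. Thus also $\dim\mathcal Y_I\le\#I+\#E+R+1$. The mean of the two bounds is at most $5n/8+R/2+1$. Since $n\ge12R$, we obtain
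\[
\dim\mathcal X\le(2d-2)n+\frac{5n}8+\frac{3R}2\le(2d-1)n-\frac n4 .
\]

Finally, $\mathcal X$ is defined by $O(1)$ minors of degree $O(1)$. By B\'ezout's theorem it has $O(1)$ irreducible components of degree $O(1)$, whatever $\bs m$ may be. An irreducible variety of dimension $k$ and bounded degree has $O(Z^k)$ integer points with $|\bs h|<Z$. This follows by induction on $k$, on fixing a nonconstant coordinate in $O(Z)$ ways and applying B\'ezout's theorem again. The lemma follows.
\end{proof}

\section{Contribution from the minor arcs}

\subsection{The pointwise estimate}
We prove \eqref{eq:key} together with a variant that will remove the higher prime powers.

\begin{proposition}\label{prop}
If $1\le Q\le H$ and $\bs\alpha\in\mathfrak m(Q)$, then
\[
S_{\bs F}(\bs\alpha)\ll P^nL^{3n}Q^{-2\cD-1}.
\]
This remains true if one factor $\Lambda(x_j)$ in $S_{\bs F}$ is replaced by any $\omega(x_j)$ with $\sum_{x\le P}|\omega(x)|\ll P$.
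\end{proposition}

\begin{proof}
Let $Z$ be the largest power of $2$ with $Z^{12\cD}\le Q$. We may assume that $Z$ exceeds a large constant, as otherwise the trivial bound suffices.

Apply Lemma \ref{lem:primes} to each variable. For a variable weighted by $\omega$, note instead that $f\mapsto f(c)$ is itself a bilinear average, with $m=0$, $S=\lfloor P\rfloor$ and $T=Z$. We find that $S_{\bs F}(\bs\alpha)$ is a combination, of weight $O(P^nL^{3n})$, of averages
\[
\mathcal T=\avg_{(\bs s,\bs t)\in\Omega}e(g(\bs s,\bs t)),
\]
where $\Omega$ is the set of integer points with $1\le s_j\le S_j$ and $1\le t_j\le T_j$, and
\[
g(\bs s,\bs t)=\bs\alpha\cdot\bs F(\bs c+\bs m\bs s\bs t)+\bs\xi\cdot(\bs s\bs t)+g_1(\bs s)+g_2(\bs t).
\]
Here $g_1,g_2$ are real functions, each $(c_j,m_j,S_j,T_j)$ satisfies \eqref{eq:ranges}, and at most one $m_j$ is zero. By \eqref{eq:n} we have $n/2^{2D+1}\ge32\cD^2\ge12\cD(2\cD+1)$. It is therefore enough to show that
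\begin{equation}\label{eq:goal}
\mathcal T\ll Z^{-n/2^{2D+1}} .
\end{equation}

\smallskip
\emph{Step 1: differencing.}
Take $d,q,\ell$ from Lemma \ref{lem:scale}, and put
\[
r=r_d,\qquad B=B_d,\qquad W=W_d,\qquad J=H/W,\qquad \bs\beta=q\ell^{2d-1}\bs\alpha^{(d)} .
\]
Define $\tau_j=\min(\ell,T_j/Z)$ and $\sigma_j=\ell/\tau_j$. These are positive integers, since $\ell,T_j,Z$ are powers of $2$. They satisfy
\begin{equation}\label{eq:steps}
\sigma_j\tau_j=\ell,\qquad \tau_jZ\le T_j,\qquad \sigma_jH\ll S_j .
\end{equation}
Indeed, either $\sigma_j=1$ or $\sigma_jH=\ell ZH/T_j\le P/(ZT_j)$, and \eqref{eq:ranges} gives the last bound in both cases.

Let $\bs\delta(\bs y)$ denote either $(\ell\bs\sigma\bs y,\bs 0)$ or $(\bs 0,\bs\tau\bs y)$. For $|\bs y|<Z$, each coordinate of $\bs\delta(\bs y)$ is at most a constant times the corresponding side of $\Omega$, by \eqref{eq:steps} and $\ell Z\le H$. Hence any $f:\Z^{2n}\to\C$ supported in $\Omega$ satisfies van der Corput's inequality
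\[
\Big|\frac1{\#\Omega}\sum_{\bs w}f(\bs w)\Big|^2\ll
\avg_{|\bs y|<Z}\Big|\frac1{\#\Omega}\sum_{\bs w}f(\bs w+\bs\delta(\bs y))\overline{f(\bs w)}\Big| .
\]
To see this, replace $f(\bs w)$ on the left by the average of $f(\bs w+\bs\delta(\bs y))$ over $\bs y\in[0,Z)^n$. This average is supported on $O(\#\Omega)$ points $\bs w$, and Cauchy's inequality gives the claim.

Starting from $f=1_\Omega e(g)$, apply the inequality $d-1$ times in $\bs s$ and $d$ times in $\bs t$, with Cauchy's inequality between the applications. With $\bs h$ as in \S5, we get
\begin{equation}\label{eq:vdc}
|\mathcal T|^{2^{2d-1}}\ll\avg_{|\bs h|<Z}\Big|\frac1{\#\Omega}\sum_{(\bs s,\bs t)\in\Omega_{\bs h}}e(\Delta_{\bs h}g(\bs s,\bs t))\Big| .
\end{equation}
Here $\Delta_{\bs h}$ is the composite of the differences with steps $\ell\bs\sigma\bs y_1,\ldots,\ell\bs\sigma\bs y_{d-1}$ in $\bs s$ and $\bs\tau\bs z_1,\ldots,\bs\tau\bs z_d$ in $\bs t$. The set $\Omega_{\bs h}\subseteq\Omega$ is the box on which all the shifted points lie in $\Omega$.

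\smallskip
\emph{Step 2: the last summation.}
Fix $\bs h$ and $\bs t$. We have $q\sigma_jJ\le\sigma_jH\ll S_j$, so the range of $s_j$ splits into $O(S_j/J)$ progressions of difference $q\sigma_j$ with at most $\lceil J\rceil$ terms. On a product of such progressions write $\bs s=\bs s_0+q\bs\sigma\bs u$, where $u_j$ runs over an initial segment of the integers in $[0,J)$. We examine $\Delta_{\bs h}g$ as a function of $\bs u$.

Since $d\ge2$, the differences in $\bs t$ remove $g_1(\bs s)$, the term $\bs\xi\cdot(\bs s\bs t)$ and the forms of degree below $d$. Those in $\bs s$ remove $g_2(\bs t)$.

Of the forms of degree $d$, only the leading part $\bs F^{(d)}(\bs m\bs s\bs t)$ survives. Its image under $\Delta_{\bs h}$ is affine in $\bs s$, and the coefficient of $s_j$ is
\[
\bs\Psi_j(\ell\bs\sigma\bs y_1,\ldots,\ell\bs\sigma\bs y_{d-1},\bs\tau\bs z_1,\ldots,\bs\tau\bs z_d)
=\ell^{2d-1}\sigma_j^{-1}\bs\Psi_j(\bs h).
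\]
This equality comes from differentiating $\bs F^{(d)}(\bs m(\bs\sigma\bs s)(\bs\tau\bs t))=\ell^d\bs F^{(d)}(\bs m\bs s\bs t)$. Up to a constant, these forms therefore contribute $\sum_j\gamma_ju_j$, where
\[
\gamma_j=\bs\beta\cdot\bs\Psi_j(\bs h).
\]

A form of degree $d_i>d$ contributes $O(1)$ terms $\pm\alpha_iF_i(\bs x+q\bs m\bs\sigma\bs t'\bs u)$, where $\bs x=\bs c+\bs m\bs s'\bs t'$ and $(\bs s',\bs t')\in\Omega$ is independent of $\bs u$. By \eqref{eq:higher}, $\alpha_i=a_i/q+\theta_i$ with $a_i\in\Z$ and $|\theta_i|\le(W/q)P^{-d_i}$. The part coming from $a_i/q$ is constant modulo $1$. By \eqref{eq:ranges} and \eqref{eq:steps},
\[
|\bs x|\ll P,\qquad qm_j\sigma_jt_j'J\ll(q/W)m_jS_jT_j\ll(q/W)P .
\]
As $q\le W$, the part coming from $\theta_i$ is a polynomial in $\bs u/J$ whose nonconstant coefficients are $O(1)$.

Altogether,
\[
\Delta_{\bs h}g\equiv\text{constant}+\sum_j\gamma_ju_j+\Phi(\bs u/J)\pmod1,
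\]
where $\Phi$ is a polynomial of degree at most $D$ with coefficients $O(1)$. Expand $e(\Phi)$ as a power series; the absolute values of its coefficients have sum $O(1)$. For each monomial the sum over $\bs u$ factorizes. Since $(u_j/J)^k$ is monotonic with values in $[0,1]$, partial summation gives
\[
\sum_{u_j}(u_j/J)^ke(\gamma_ju_j)\ll\min(J,\|\gamma_j\|^{-1})
\]
uniformly in $k\ge0$. Summing over the progressions and over $\bs t$, we deduce from \eqref{eq:vdc} that
\begin{equation}\label{eq:prod}
|\mathcal T|^{2^{2d-1}}\ll\avg_{|\bs h|<Z}\ \prod_{j=1}^n\min\Big(1,\frac1{J\|\bs\beta\cdot\bs\Psi_j(\bs h)\|}\Big).
\end{equation}

\smallskip
\emph{Step 3: the saving.}
By Lemma \ref{lem:dim}, the degenerate $\bs h$ contribute $O(Z^{-n/4})$ to \eqref{eq:prod}. Let $\bs h$ be nondegenerate. We claim that $\|\bs\beta\cdot\bs\Psi_j(\bs h)\|>Z/J$ for more than $n/4$ indices $j$.

If not, the remaining indices supply $r$ linearly independent vectors $\bs\Psi_j(\bs h)$. These are the rows of an integer matrix $M$, with entries $O(Z^{3d-1})$, such that $\|M\bs\beta\|\le Z/J$. Put $v=|\det M|$ and multiply by the adjugate of $M$. Then
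\[
1\le v\ll Z^{(3d-1)r}\le\frac BZ,\qquad
\|v\bs\beta\|\ll Z^{(3d-1)(r-1)}\frac ZJ\le\frac1Z\cdot\frac{BW}{H}.
\]
As $Z$ is large, this contradicts \eqref{eq:bad} and proves the claim.

The product in \eqref{eq:prod} is thus at most $Z^{-n/4}$ for every nondegenerate $\bs h$. Hence $|\mathcal T|^{2^{2d-1}}\ll Z^{-n/4}$, which gives \eqref{eq:goal} because $d\le D$.
\end{proof}

\subsection{The integral over the minor arcs}

\begin{lemma}\label{lem:minor}
For $1\le Q\le H$ we have
\[
\int_{\mathfrak m(Q)}|S_{\bs F}(\bs\alpha)|\,d\bs\alpha\ll P^{n-\cD}L^{3n}Q^{-1}.
\]
The same holds for the modified sum in Proposition \ref{prop}.
\end{lemma}

\begin{proof}
Cover $\mathfrak m(Q)$ by $\mathfrak m(H)$ and the sets $\mathfrak M(2Y)\setminus\mathfrak M(Y)$ with $Y=2^kQ\le H$, $k\ge0$. By Proposition \ref{prop} and \eqref{eq:meas}, the integral is
\[
\ll P^nL^{3n}\Big(H^{-2\cD-1}+P^{-\cD}\sum_YY^{R-2\cD}\Big).
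\]
Now use $H^{2\cD}=P^{\cD}$ and $R-2\cD\le-1$.
\end{proof}

\begin{remark}\label{rem:powers}
Let $\omega$ equal $P^{1/2}\Lambda$ on higher prime powers and $0$ elsewhere, so that $\sum_{x\le P}\omega(x)\ll P$. Apply Lemma \ref{lem:minor} with $Q=1$, and the trivial bound on $\mathfrak M(1)$. This shows that solutions with a coordinate that is not prime contribute $O(P^{n-\cD-1/2}L^{3n})$ to $N_{\bs F}(P)$.
\end{remark}

\section{Contribution from the major arcs and proofs of the theorems}

\subsection{The sum on the major arcs}
For $q\ge1$, $\bs a\in\Z^R$ and $\bs\theta\in\R^R$, consider the point $\bs\alpha$ given by
\begin{equation}\label{eq:alpha}
\alpha_i=a_i/q+\theta_iP^{-d_i}\qquad(1\le i\le R),
\end{equation}
and put
\[
C(q,\bs a)=\frac1{\varphi(q)^n}\sum_{\bs u\in((\Z/q\Z)^\times)^n}e\Big(\frac{\bs a\cdot\bs F(\bs u)}q\Big).
\]
The Siegel--Walfisz theorem \cite[Corollary 5.29]{IwaKow} states that, for each fixed $A'>0$,
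\[
\sum_{\substack{x\le y\\ x\equiv u\bmod q}}\Lambda(x)=\frac y{\varphi(q)}+O_{A'}(PL^{-A'})
\]
uniformly for $0\le y\le P$, $q\le L^{A'}$ and $(u,q)=1$.

\begin{lemma}\label{lem:SW}
Fix $K\ge1$. If $q\le L^K$ and $|\bs\theta|\le L^K$ in \eqref{eq:alpha}, then
\[
S_{\bs F}(\bs\alpha)=P^nC(q,\bs a)\upsilon(\bs\theta)+O(P^nL^{-K}).
\]
\end{lemma}

\begin{proof}
The terms with some $(x_j,q)>1$ contribute $O(P^{n-1}L^2)$. Cut each side of $\mathfrak B$ into $\lceil L^{2K}\rceil$ equal parts. For each resulting box $\mathfrak b$ and each $\bs u\in((\Z/q\Z)^\times)^n$, the Siegel--Walfisz theorem gives
\[
\sum_{\substack{\bs x\in P\mathfrak b\\ \bs x\equiv\bs u\bmod q}}\Lambda(\bs x)
=\big(1+O(L^{-K})\big)\frac{P^n\vol\mathfrak b}{\varphi(q)^n}.
\]
For these $\bs x$ we have $e(\bs\alpha\cdot\bs F(\bs x))=e(\bs a\cdot\bs F(\bs u)/q)\,e(\bs\theta\cdot\bs F(\bs x/P))$, and $\bs\theta\cdot\bs F$ varies by $O(L^{-K})$ on $\mathfrak b$. Summing over $\mathfrak b$ and $\bs u$ proves the lemma.
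\end{proof}

\subsection{Convergence of the singular series and integral}

\begin{lemma}\label{lem:decay}
Let $\gcd(q,\bs a)=1$ and $\bs\theta\in\R^R$, and put $X=q\max(1,|\bs\theta|)$. Then
\[
C(q,\bs a)\upsilon(\bs\theta)\ll X^{-2\cD}.
\]
\end{lemma}

\begin{proof}
We may assume that $X$ is large. The assertion does not involve $P$, so we are free to define $P$ by $L^{3n}=X$. The point \eqref{eq:alpha} then lies in $\mathfrak m(X/2)$. For suppose that $1\le q'\le X/2$ and $|q'\alpha_i-a_i'|\le\frac12XP^{-d_i}$ for all $i$, with $a_i'\in\Z$. Then $|q'a_i-qa_i'|\le X^2P^{-2}<1$, so $\bs a'/q'=\bs a/q$. It follows that $q\mid q'$ and $q'\max(1,|\bs\theta|)\le X/2$, which is impossible.

Proposition \ref{prop} and Lemma \ref{lem:SW} with $K=6n\cD$ now give
\[
C(q,\bs a)\upsilon(\bs\theta)\ll L^{3n}X^{-2\cD-1}+L^{-K}\ll X^{-2\cD}.\qedhere
\]
\end{proof}

Note that $2\cD\ge4R\ge R+3$. The case $q=1$ of the lemma therefore shows that $\upsilon$ is integrable. Let $\mathcal A(q)$ be the sum of $C(q,\bs a)$ over $\bs a\bmod q$ with $\gcd(q,\bs a)=1$. The case $\bs\theta=\bs 0$ gives $\mathcal A(q)\ll q^{-3}$. The function $\mathcal A$ is multiplicative by the Chinese remainder theorem, and orthogonality gives
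\[
\sum_{i=0}^k\mathcal A(p^i)=\sum_{\bs a\bmod p^k}C(p^k,\bs a)=\frac{p^{Rk}\mathcal N(p^k)}{\varphi(p^k)^n}.
\]
Hence each $\mathfrak S_p$ exists, and $\mathfrak S_{\bs F}=\sum_q\mathcal A(q)$, with the sum and the product both absolutely convergent.

\subsection{Proofs of Theorems \ref{Thm2} and \ref{Thm1}}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Take $Q=L^{A+3n}$. By Lemma \ref{lem:minor}, the minor arcs contribute $O(P^{n-\cD}L^{-A})$. For large $P$, the set $\mathfrak M(Q)$ is the disjoint union of the boxes \eqref{eq:alpha} with $|\bs\theta|\le Q/q$, taken over $q\le Q$ and $\bs a\bmod q$ with $\gcd(q,\bs a)=1$. Apply Lemma \ref{lem:SW} with $L^K=Q^{R+2}$, and bound the error by \eqref{eq:meas}. We obtain
\[
P^{\cD-n}\int_{\mathfrak M(Q)}S_{\bs F}(\bs\alpha)\,d\bs\alpha
=\sum_{q\le Q}\mathcal A(q)\int_{|\bs\theta|\le Q/q}\upsilon(\bs\theta)\,d\bs\theta+O(Q^{-1}).
\]
The main term differs from $\mathfrak S_{\bs F}\mathfrak I_{\bs F}$ by the contribution of the pairs $(q,\bs\theta)$ with $q\max(1,|\bs\theta|)>Q$. By Lemma \ref{lem:decay}, this is
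\[
\ll Q^{-1}\sum_{q\ge1}q^R\int_{\R^R}\big(q\max(1,|\bs\theta|)\big)^{-R-2}\,d\bs\theta\ll Q^{-1}.
\]
Since $Q\ge L^A$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
By (i) and Hensel's lemma, $\mathcal N(p^k)\gg_pp^{k(n-R)}$. So every $\mathfrak S_p$ is positive, and $\mathfrak S_{\bs F}>0$ by absolute convergence. Next, $\upsilon$ is the Fourier transform of the image under $\bs F$ of Lebesgue measure on $\mathfrak B$. As $\upsilon$ is integrable, this measure has a continuous density, whose value at $\bs 0$ is
\[
\mathfrak I_{\bs F}=\lim_{\eta\to0^+}(2\eta)^{-R}\vol\{\bs x\in\mathfrak B:|\bs F(\bs x)|\le\eta\}.
\]
By the inverse function theorem, this is positive if the interior of $\mathfrak B$ meets $V$. For any such box, Theorem \ref{Thm2} and Remark \ref{rem:powers} show that $P\mathfrak B$ meets $V(\mathbb P)$ for all large $P$.

A smooth projective complete intersection of positive dimension is connected \cite[Exercise II.8.4]{Har}, and hence irreducible. Thus $V$ is irreducible of dimension $n-R$. By (ii), $V\cap(0,1)^n$ is a nonempty real manifold of dimension $n-R$, so it is Zariski dense in $V$.

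Now let $G$ be a polynomial that is not identically zero on $V$. We may discard those homogeneous parts of $G$ that vanish on $V$. Its leading form is then nonzero at some point of $V\cap(0,1)^n$, and is bounded away from $0$ on a small box $\mathfrak B$ centred there. For large $P$, the polynomial $G$ has no zero in $P\mathfrak B$. Hence $G$ does not vanish identically on $V(\mathbb P)$.
\end{proof}

\end{document}
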